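\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\deck}{(k{+}1)\cdots 1}
\newcommand{\wass}{\textup{Wass}}
\newcommand{\PM}{\textup{PM}}
\newcommand{\vol}{\textup{vol}}
\newcommand{\pargram}{\diamondsuit}
\newcommand{\lam}[1]{\lambda\langle{#1}\rangle}

\begin{document}

\title{Bounded affine permutations avoiding a decreasing pattern:\\
A short proof of the enumeration and the scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Madras and Troyka found the asymptotic number of bounded affine permutations
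of size $N$ with no decreasing subsequence of length $k+1$, and showed that
the plot of a random one approaches $k$ random parallel lines. We give a
short proof of both theorems. After a negligible part is discarded, the
class is in bijection with the Cartesian product of a set of pairs of words
and the set of lattice points in a polytope. The enumeration is the size of
this product, and the scaling limit is a Riemann sum over its second factor.
In both theorems the proof gives an error term $O(N^{-1/2}\log N)$.
\vspace{.3pc}

\noindent\textbf{MSC classes:} 05A05 (primary), 05A16, 60C05, 60G57
\end{abstract}

\section{Introduction}
\label{sec-intro}

The enumeration of pattern-avoiding affine permutations was begun by Crites
\cite{Crites}. (Terminology is collected in Section \ref{sec-definitions}.)
For a pattern such as $321$ there can be infinitely many avoiders of a given
size. Madras and Troyka \cite{MT1} obtained a finite counting problem by
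confining the plot to a diagonal band.

\begin{defi}
\label{def.affine}
A bijection $\sigma\colon\Z\to\Z$ is an \emph{affine permutation} of size
$N$ if
\begin{enumerate}[(i)]
\item $\sigma(x+N)=\sigma(x)+N$ for every $x\in\Z$, and
\item $\sum_{x=1}^N(\sigma(x)-x)=0$.
\end{enumerate}
It is \emph{bounded} if, in addition, $|\sigma(x)-x|<N$ for every $x\in\Z$.
\end{defi}

Let $\A_N$ be the set of bounded affine permutations of size $N$ that avoid
the decreasing pattern $\deck$, where $k$ is fixed. In \cite{MT2}, where this
set is written $\widetilde{S}^{/\!/}_N(\deck)$, Madras and Troyka proved two
theorems about it. The first \cite[Thm.\ 2.2]{MT2} says that $|\A_N|$ is
asymptotic to an explicit constant times $k^{2N}N^{(k-1)/2}$. The second
\cite[Thm.\ 3.5]{MT2} says that the rescaled plot of a random member of
$\A_N$ converges to $k$ lines of slope $1$, whose intercepts are uniform on
$[-1,1]^k$ conditioned to have sum $0$. We reprove both results, with rates
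of convergence, as Theorems \ref{thm.enum} and \ref{thm.limit}.

We keep two ideas from \cite{MT2}. One is to describe a member of $\A_N$ by
the positions, values and vertical shifts of $k$ increasing subsequences.
The other is to recognize these subsequences in the plot when they lie in
well separated strips. The simplification is in the analysis. In \cite{MT2}
the lengths $n_1,\ldots,n_k$ of the subsequences are fixed first, and the
spacing estimates and the set of usable shifts then depend on these lengths.
The lower bound there involves three auxiliary parameters, conditioned
negative binomial sums and Kolmogorov's maximal inequality, and the limit
theorem passes through a chain of mixtures of measures.

Here the lengths are never fixed, and all of that machinery becomes
unnecessary. We record the positions and the values as two words on $k$
letters, and argue in three steps.
\begin{enumerate}[(1)]
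\item By Hoeffding's inequality, all but a superpolynomially small
proportion of \emph{all} $k^N$ words have their letters evenly spread. The
other words can be discarded at the outset.
\item For evenly spread words, a subsequence with shift $d_i$ stays close to
the line $y=x+kd_i$, which does not depend on the words or on the lengths.
\item Consequently one set of shifts serves for every pair of words. If the
shifts are listed in increasing order, then almost all of $\A_N$ is in
bijection with a product
\[
 \{\text{pairs of words}\}\;\times\;\{\text{lattice points of a polytope}\}.
\]
\end{enumerate}
The first factor is counted by a Gaussian integral, and the second by a
volume. No result of \cite{MT1} or \cite{MT2} is assumed.

Several ingredients have close relatives elsewhere. Hoffman, Rizzolo and
Slivken \cite{HRS} encode ordinary $\deck$-avoiding permutations by pairs of
words, and our notion of a balanced word is a crude form of their Petrov
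conditions. They also use the fact that requiring two words to have the same
letter counts costs only a polynomial factor. Periodic increasing
subsequences and their shifts are the streams and altitudes of Chmutov,
Pylyavskyy and Yudovina \cite{CPY}. The asymptotic number of pairs of words
with the same letter counts is due to Richmond and Shallit \cite{RS}, and the
volume that we need is a value of the Irwin--Hall density, up to scaling, as
noted in \cite[Rem.\ 2.3]{MT2}. We include the short derivations of both.

\subsection{Definitions and notation}
\label{sec-definitions}

We write $[n]=\{1,\ldots,n\}$, and $\|\cdot\|$ is the Euclidean norm. The
\emph{plot} of $\sigma$ is the set of points $(x,\sigma(x))$, and
$\sigma(x)-x$ is the \emph{displacement} of $x$. We say that $\sigma$
\emph{avoids} $\deck$ if there are no integers $x_1<\cdots<x_{k+1}$ with
$\sigma(x_1)>\cdots>\sigma(x_{k+1})$. Throughout, $N$ is large and
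\[
   \eps \;:=\; N^{-1/2}\log N \;\in\;(0,1).
\]
Constants implied by $O(\cdot)$ depend only on $k$ unless we say otherwise.

\section{Avoiding a decreasing pattern: Enumeration}
\label{sec.enum}

\begin{thm}
\label{thm.enum}
For each fixed $k\ge1$,
\[
 |\A_N| \;=\; k^{2N}\left(\frac{N}{4\pi}\right)^{(k-1)/2}
   \frac{Z_k^*}{k^{k/2}\,(k-1)!}\;\bigl(1+O(\eps)\bigr),
\]
where
\[
 Z_k^* \;=\; \frac{1}{(k-1)!}\sum_{j=0}^{\lfloor k/2\rfloor}
    (-1)^j\binom{k}{j}(k-2j)^{k-1}.
\]
\end{thm}

When $k=1$, the set $\A_N$ consists of the identity and the main term equals
$1$. From now on we take $k\ge2$.

\subsection{The setup}

A \emph{word} is a function $u\colon\Z\to[k]$ of period $N$, so there are
$k^N$ words. An \emph{$i$-site} of $u$ is an integer $x$ with $u(x)=i$.
Define the counting function $U_i\colon\Z\to\Z$ by $U_i(0)=0$ and
\[
  U_i(x)-U_i(x-1)\;=\;\begin{cases}1&\text{if }u(x)=i,\\0&\text{otherwise.}
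  \end{cases}
\]
Put $n_i=U_i(N)$, so that $U_i(x+N)=U_i(x)+n_i$. If $n_i>0$, then $U_i$
numbers the $i$-sites consecutively by all the integers, and those in
$(aN,(a+1)N]$ receive the numbers in $(an_i,(a+1)n_i]$ for each $a\in\Z$.
The counting functions of a word $v$ are written $V_i$. The pair $(u,v)$ is
\emph{matched} if $U_i(N)=V_i(N)$ for all $i$. Let $\M$ be the set of matched
pairs.

Given $(u,v)\in\M$ and $d\in\Z^k$, let $\sigma=\Psi(u,v,d)$ send the $i$-site
of $u$ numbered $j$ to the $i$-site of $v$ numbered $j+d_i$. That is,
\begin{equation}
\label{eq.psi}
  v(\sigma(x))=i \quad\text{and}\quad V_i(\sigma(x))=U_i(x)+d_i
  \qquad\text{whenever } u(x)=i.
\end{equation}
For example, if $N=4$, the words $u$ and $v$ read $1221$ and $2112$ on $[4]$,
and $d=(-1,1)$, then the values of $\sigma$ on $[4]$ are $-1,4,5,2$.

\begin{defi}
A \emph{code} is a triple $(u,v,d)\in\M\times\Z^k$ such that
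\[
  d_1\le\cdots\le d_k,\qquad d_1+\cdots+d_k=0,\qquad
  |d_i|\le n_i\ \text{ for all } i.
\]
\end{defi}

The following lemma is the encoding of \cite[Prop.\ 2.1, Lem.\ 2.5]{MT2},
except that we sort the shifts and allow $n_i=0$.

\begin{lemma}
\label{lem.code}
The image of a code under $\Psi$ is an affine permutation of size $N$ that
avoids $\deck$. Each member of $\A_N$ is the image of at least one code.
\end{lemma}

\begin{proof}
For any $(u,v)\in\M$ and $d\in\Z^k$, the map $\sigma=\Psi(u,v,d)$ carries the
$i$-sites of $u$ increasingly onto the $i$-sites of $v$. Hence it is a
bijection of $\Z$ that avoids $\deck$, and $\sigma(x+N)=\sigma(x)+N$ by
\eqref{eq.psi}. Moreover,
\begin{equation}
\label{eq.centre}
   \sum_{x=1}^N(\sigma(x)-x)\;=\;N\sum_{i\,:\,n_i>0}d_i .
\end{equation}
Indeed, $\sigma$ permutes $[N]$ when $d=0$. In general it sends the $i$-sites
of $u$ in $[N]$ to the $i$-sites of $v$ numbered $d_i+1,\ldots,d_i+n_i$, and
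raising $d_i$ by $1$ replaces the least of these values, $y$, by $y+N$. In a
code, $n_i=0$ forces $d_i=0$, so \eqref{eq.centre} vanishes.

Now let $\sigma\in\A_N$. As for ordinary permutations, let $u(x)\in[k]$ be
the length of the longest decreasing subsequence of $\sigma$ that starts at
position $x$. Then $u$ has period $N$. If $x<x'$ and $\sigma(x)>\sigma(x')$
then $u(x)>u(x')$, so $\sigma$ increases on the $i$-sites of $u$. Put
$v=u\circ\sigma^{-1}$. Since $\sigma$ permutes the residues modulo $N$, we
have $(u,v)\in\M$. If $n_i>0$, then $\sigma$ induces an increasing bijection
of $\Z$ on the numbers of the $i$-sites, and this must be a translation
$j\mapsto j+d_i$. If $n_i=0$, put $d_i=0$. Then $\sigma=\Psi(u,v,d)$, and
$\sum_i d_i=0$ by \eqref{eq.centre}.

Suppose $n_i>0$. The $i$-site of $u$ numbered $0$ is at most $0$, so by
boundedness its image is less than $N$; thus $d_i\le n_i$. The one numbered
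$1$ is positive, so its image is greater than $-N$; thus $1+d_i>-n_i$.
Hence $|d_i|\le n_i$. Finally, rename the letters so that
$d_1\le\cdots\le d_k$.
\end{proof}

\begin{defi}
A word $u$ is \emph{balanced} if $|kU_i(x)-x|\le\eps N$ for all $i\in[k]$ and
$x\in[N]$. Let $\B$ be the set of matched pairs in which both words are
balanced.
\end{defi}

Taking $x=N$ shows that $|kn_i-N|\le\eps N$ for a balanced word. In
particular, every letter occurs in it.

\begin{lemma}
\label{lem.strip}
If $(u,v,d)$ is a code with $(u,v)\in\B$, and $\sigma=\Psi(u,v,d)$, then
\[
   |\sigma(x)-x-kd_i|\;\le\;3\eps N \qquad\text{whenever } u(x)=i.
\]
\end{lemma}

\begin{proof}
By periodicity we may take $x\in[N]$. Let $y=\sigma(x)$. Then
$V_i(y)=U_i(x)+d_i$ lies in $(-n_i,2n_i]$, so $y\in(-N,2N]$. Replacing $y$ by
$y\pm N$ changes $y-kV_i(y)$ by $\pm(N-kn_i)$, and therefore
$|y-kV_i(y)|\le2\eps N$. The lemma follows from the identity
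\[
  y-x-kd_i\;=\;\bigl(y-kV_i(y)\bigr)-\bigl(x-kU_i(x)\bigr). \qedhere
\]
\end{proof}

\subsection{Counting words and shifts}

We use Hoeffding's inequality \cite{Ho} in this form: if $X$ is binomial with
parameters $m\ge1$ and $p$, then $\Pr(|X-mp|>s)\le2e^{-2s^2/m}$ for all $s>0$.

\begin{lemma}
\label{lem.words}
For every fixed $r$ we have $|\M\setminus\B|=O(k^{2N}N^{-r})$, with a constant
depending on $k$ and $r$. Also,
\[
   |\B|\;=\;k^{2N+k/2}\,(4\pi N)^{(1-k)/2}\,\bigl(1+O(1/N)\bigr).
\]
\end{lemma}

\begin{proof}
For a uniformly random word and $x\in[N]$, the count $U_i(x)$ is binomial
with parameters $x$ and $1/k$. Apply Hoeffding's inequality with $s=\eps N/k$
and sum over $i$ and $x$. The proportion of words that are not balanced is at
most $2kNe^{-2(\log N)^2/k^2}$, which proves the first assertion.

It remains to establish the displayed formula for $|\M|$ in place of $|\B|$
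(compare \cite{RS}). Put $\theta_k=0$, and for
$\theta=(\theta_1,\ldots,\theta_{k-1})\in[-\pi,\pi]^{k-1}$ let
$\phi(\theta)=\bigl|\frac1k\sum_{a=1}^k e^{\mathrm{i}\theta_a}\bigr|^2$.
Expanding $\phi^N$ as a sum over pairs of words and integrating gives
\[
   |\M|\;=\;\frac{k^{2N}}{(2\pi)^{k-1}}
      \int_{[-\pi,\pi]^{k-1}}\phi(\theta)^N\,d\theta .
\]
We have $\phi(\theta)<1$ for $\theta\ne0$, and
$\phi(\theta)=e^{-q(\theta)}+O(\|\theta\|^4)$, where
\[
  q(\theta)\;=\;\frac1k\sum_{a<k}\theta_a^2
     -\frac1{k^2}\Bigl(\sum_{a<k}\theta_a\Bigr)^2 .
\]
This quadratic form has eigenvalues $1/k$ (repeated $k-2$ times) and $1/k^2$,
so it is positive definite with determinant $k^{-k}$. Thus $\phi$ and
$e^{-q}$ are both at most $e^{-c\|\theta\|^2}$ on the cube for some $c>0$,
and $|\phi^N-e^{-Nq}|=O\bigl(N\|\theta\|^4e^{-c(N-1)\|\theta\|^2}\bigr)$.
Up to a factor $1+O(1/N)$, the integral therefore equals
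$\int_{\R^{k-1}}e^{-Nq}=k^{k/2}(\pi/N)^{(k-1)/2}$.
\end{proof}

We turn to the shifts. Let $H=\{z\in\R^k:z_1+\cdots+z_k=0\}$, with volume
measured in the coordinates $z_1,\ldots,z_{k-1}$. This is a constant multiple
of Euclidean volume on $H$, so it is invariant under permutations of all $k$
coordinates. The \emph{gaps} of $z\in H$ are the $k+1$ successive differences
of the sequence $-1,z_1,\ldots,z_k,1$.

\begin{defi}
For real $t$, let
\[
  P_t=\{z\in H:\text{every gap of $z$ is at least }t\}
  \qquad\text{and}\qquad
  D_t=\{d\in\Z^k: kd/N\in P_t\}.
\]
Write $P=P_0$ and $Q=H\cap[-1,1]^k$.
\end{defi}

The polytope $Q$ is made of $k!$ permuted copies of $P$, which overlap in
sets of volume zero. The set of $z\in H$ with all coordinates at least $-1$,
and with $j$ specified coordinates at least $1$, is a translate of the simplex
$\{y\in[0,\infty)^k:\sum_i y_i=k-2j\}$. Its volume is
$(k-2j)^{k-1}/(k-1)!$ if $j\le k/2$, and it is empty otherwise. By
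inclusion--exclusion,
\begin{equation}
\label{eq.vol}
   \vol(Q)=Z_k^* \qquad\text{and}\qquad \vol(P)=Z_k^*/k!\;>\;0.
\end{equation}

\begin{lemma}
\label{lem.riemann}
Let $t\in\{-\eps,13\eps\}$. For every $1$-Lipschitz function
$g\colon P\cup P_t\to[-4,4]$,
\[
  (k/N)^{k-1}\sum_{d\in D_t}g(kd/N)\;=\;\int_P g(z)\,dz+O(\eps).
\]
In particular, $|D_t|=(N/k)^{k-1}\,(Z_k^*/k!)\,(1+O(\eps))$.
\end{lemma}

\begin{proof}
The cells $\{z\in H: d_i\le Nz_i/k<d_i+1\text{ for all }i<k\}$, where
$d\in H\cap\Z^k$, tile $H$. Each has volume $(k/N)^{k-1}$ and diameter
$O(1/N)$. If $z$ belongs to exactly one of $P$ and the union of the cells
with $d\in D_t$, then $\|z\|=O(1)$ and some gap of $z$ has absolute value
$O(\eps)$. Each gap is a nonconstant affine function on $H$, so such points
have total volume $O(\eps)$. At the remaining points $z$ of the cell of
$d\in D_t$, we have $g(z)=g(kd/N)+O(1/N)$. For the last assertion, take $g=1$
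and use \eqref{eq.vol}.
\end{proof}

\subsection{The asymptotic upper and lower bounds}

\begin{prop}
\label{prop.product}
\textup{(a)} If $(u,v,d)$ is a code with $(u,v)\in\B$, then $d\in D_{-\eps}$.
\\
\textup{(b)} Every element of $\B\times D_{13\eps}$ is a code, and $\Psi$ maps
$\B\times D_{13\eps}$ injectively into $\A_N$.
\end{prop}

\begin{proof}
(a) The $d_i$ are sorted, have sum $0$, and satisfy
$k|d_i|\le kn_i\le(1+\eps)N$.

(b) Let $(u,v,d)\in\B\times D_{13\eps}$ and $\sigma=\Psi(u,v,d)$. The $d_i$
are sorted, have sum $0$, and satisfy $k|d_i|\le(1-13\eps)N\le kn_i$, so we
have a code. By Lemma \ref{lem.strip}, $|\sigma(x)-x|\le(1-10\eps)N<N$ for
all $x$. Hence $\sigma\in\A_N$ by Lemma \ref{lem.code}.

We now recover the code from $\sigma$. By Lemma \ref{lem.strip}, the
displacements of two $i$-sites of $u$ differ by at most $6\eps N$. If $j>i$,
then $kd_j-kd_i\ge13\eps N$, so the displacement of a $j$-site exceeds that of
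an $i$-site by at least $7\eps N$. Thus $\sigma$ determines which positions
carry the same letter, and also the order of their letters. Since all $k$
letters occur, it determines $u$. Then $v=u\circ\sigma^{-1}$, and $d$ is
given by \eqref{eq.psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.enum}]
A pair of words belongs to at most $(2N+1)^k$ codes. Therefore Lemma
\ref{lem.code} and Proposition \ref{prop.product} give
\begin{equation}
\label{eq.sandwich}
  |\B|\,|D_{13\eps}|\;\le\;|\A_N|\;\le\;
  |\B|\,|D_{-\eps}|\;+\;(2N+1)^k\,|\M\setminus\B| .
\end{equation}
By Lemma \ref{lem.words} (with $r=k$), the last term is $O(k^{2N})$. By Lemmas
\ref{lem.words} and \ref{lem.riemann}, both sides of \eqref{eq.sandwich}
are thus equal to
\[
  k^{2N+k/2}\,(4\pi N)^{(1-k)/2}\cdot\left(\frac Nk\right)^{k-1}
  \frac{Z_k^*}{k!}\;\bigl(1+O(\eps)\bigr),
\]
which is the stated formula.
\end{proof}

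\begin{rem}
\label{rem.most}
Since the two sides of \eqref{eq.sandwich} agree up to a factor $1+O(\eps)$,
the injection of Proposition \ref{prop.product}(b) misses only a proportion
$O(\eps)$ of $\A_N$.
\end{rem}

\section{Weak convergence}
\label{sec.weak}

\subsection{Overview and statement of the main result}

For a compact metric space $(\chi,\rho)$, let $\PM(\chi)$ be the set of Borel
probability measures on $\chi$. The Wasserstein distance $\wass(\mu,\nu)$ is
the infimum of $E\rho(X,Y)$ over all couplings of $X\sim\mu$ and $Y\sim\nu$.
We need two standard facts \cite[Ch.\ 6]{Vi}. First, $\wass$ makes
$\PM(\chi)$ a compact metric space whose topology is that of weak
convergence. Second, by Kantorovich--Rubinstein duality,
\begin{equation}
\label{eq.dual}
  \wass(\mu,\nu)\;=\;\sup\left\{\left|\int f\,d\mu-\int f\,d\nu\right| \;:\;
    f\colon\chi\to\R \text{ is $1$-Lipschitz}\right\}.
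\end{equation}

We follow the notation of \cite{MT2}. Let
$\pargram=\{(x,y):0\le x\le1,\ |y-x|\le1\}$, with the Euclidean metric. Write
$\wass_1$ for the Wasserstein distance on $\PM(\pargram)$, and $\wass_2$ for
the one that it induces on $\PM(\PM(\pargram))$. Both $\pargram$ and
$\PM(\pargram)$ have diameter $\sqrt{10}<4$. After subtracting a constant, we
may therefore assume that $|f|\le4$ when applying \eqref{eq.dual} to either
space.

The rescaled plot of $\sigma\in\A_N$ is the measure
\[
   \hat\mu_\sigma\;=\;\frac1N\sum_{x=1}^N\delta_{(x/N,\,\sigma(x)/N)}
   \;\in\;\PM(\pargram),
\]
where $\delta_p$ is the unit mass at $p$. For $z\in Q$, let $\lam{z}$ be the
law of $(T,T+z_I)$, where $T$ and $I$ are independent and uniform on $[0,1]$
and $[k]$. This is the uniform measure on $k$ segments of slope $1$ with
intercepts $z_1,\ldots,z_k$. Finally, let $\hat\mu[\A_N]$ be the law of
$\hat\mu_\sigma$ for $\sigma$ uniform on $\A_N$, and let $\lambda^Q$ be the
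law of $\lam{z}$ for $z$ uniform on $Q$.

\begin{thm}
\label{thm.limit}
For each fixed $k\ge2$,
\[
  \wass_2\bigl(\hat\mu[\A_N],\,\lambda^Q\bigr)\;=\;O(\eps).
\]
In particular, $\hat\mu[\A_N]$ converges weakly to $\lambda^Q$ as
$N\to\infty$.
\end{thm}

For the proof we show that, on $\B\times D_{13\eps}$, the rescaled plot
depends only on the shifts, up to an error $O(\eps)$. Averaging over the
product then leaves the Riemann sum of Lemma \ref{lem.riemann}.

\subsection{Proof of the limit theorem}

\begin{lemma}
\label{lem.lines}
If $(u,v,d)\in\B\times D_{13\eps}$ and $\sigma=\Psi(u,v,d)$, then
$\wass_1(\hat\mu_\sigma,\lam{kd/N})=O(\eps)$.
\end{lemma}

\begin{proof}
Put $z=kd/N$, and let $x\in[N]$ be the $i$-site of $u$ numbered $j$. Both
$|x-kj|$ and $|N-kn_i|$ are at most $\eps N$, so $x/N=j/n_i+O(\eps)$. By Lemma
\ref{lem.strip}, $\sigma(x)/N=j/n_i+z_i+O(\eps)$. Hence, for every
$1$-Lipschitz $f\colon\pargram\to[-4,4]$,
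\begin{align*}
  \int f\,d\hat\mu_\sigma
  \;&=\;\sum_{i=1}^k\frac{n_i}{N}\cdot\frac1{n_i}\sum_{j=1}^{n_i}
      f\Bigl(\frac j{n_i},\,\frac j{n_i}+z_i\Bigr)+O(\eps)\\
  &=\;\frac1k\sum_{i=1}^k\int_0^1f(s,s+z_i)\,ds+O(\eps),
\end{align*}
because $n_i/N=1/k+O(\eps)$. The last main term is $\int f\,d\lam{z}$, so the
lemma follows from \eqref{eq.dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.limit}]
Let $F\colon\PM(\pargram)\to[-4,4]$ be $1$-Lipschitz, and put
$g(z)=F(\lam{z})$ for $z\in Q$. The function $g$ is symmetric in its
arguments. It is also $1$-Lipschitz, since using the same $T$ and $I$ for both
measures gives $\wass_1(\lam{z},\lam{z'})\le\|z-z'\|$. Writing $D=D_{13\eps}$,
we obtain
\begin{align*}
 \frac1{|\A_N|}\sum_{\sigma\in\A_N}F(\hat\mu_\sigma)
 \;&=\;\frac1{|\B|\,|D|}\sum_{(u,v,d)\in\B\times D}
       F(\hat\mu_{\Psi(u,v,d)})+O(\eps)
    &&\text{(Remark \ref{rem.most})}\\
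 &=\;\frac1{|D|}\sum_{d\in D}g(kd/N)+O(\eps)
    &&\text{(Lemma \ref{lem.lines})}\\
 &=\;\frac1{\vol(P)}\int_Pg(z)\,dz+O(\eps)
    &&\text{(Lemma \ref{lem.riemann}).}
\end{align*}
By symmetry, the average of $g$ over $P$ equals its average over $Q$, which is
$\int F\,d\lambda^Q$. The errors are uniform in $F$, so \eqref{eq.dual}
completes the proof.
\end{proof}

\end{document}
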